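\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A Short Proof of the Central Limit Theorem Under Several Linear Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Central Limit Theorem of Gamboa and Venker for weighted sums of the coordinates of a uniform random point in a polytope $\{x\geq0:Ax=b\}$. A single tangent inequality for a log-concave function shows that the derivative of the log-Laplace transform is close to the identity. Neither Fourier analysis nor a limit theorem for independent variables is used. The error bound is explicit and allows the number of constraints to grow. The same inequality gives the exponential limit of the marginals.
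\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and quick tour of the proof}

Linear constraints make random variables dependent, and one may ask how much of the Central Limit Theorem (CLT) survives. For the simplex, which has one constraint, this is settled by dividing independent exponential variables by their sum. The case of several constraints was treated by Gamboa and Venker \cite{GV}. The purpose of this paper is to derive their theorem from a short convexity argument.

The setting is that of \cite{GV}. Fix $m\geq1$. For every $n>m$, let $A=A^{(n)}$ be a real $m\times n$ matrix of rank $m$ and let $b=b^{(n)}\in\R^m$ be such that
\begin{equation}
K_n:=\{x\in\R^n_{\geq0}:Ax=b\}
\end{equation}
is compact and non-degenerate, meaning that it contains a point with all coordinates positive. Let $X$ be a random vector whose law $P_n$ is the normalized $(n-m)$-dimensional volume on $K_n$. Given weights $\lambda=\lambda^{(n)}\in\R^n$, the object of study is
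\begin{equation}
S_n:=\sum_{j=1}^n\lambda_j(X_j-\E X_j).
\end{equation}

The derivative of the log-Laplace transform of $S_n$ is the mean of $S_n$ under an exponential tilt of $P_n$. It is therefore enough to locate the barycenter $\mu$ of a tilted measure. If its coordinates were independent and exponential with rates $v_j$, we would have $v_j\mu_j=1$ for all $j$. Proposition \ref{prop:key} says that the constraints change this very little: for suitable rates $v_j$,
\[
0\leq v_j\mu_j\leq1\quad\text{and}\quad\sum_{j=1}^n(1-v_j\mu_j)=m .
\]
The inequality of arithmetic and geometric means turns this into an estimate of the log-Laplace transform for each finite $n$ (Theorem \ref{thm:Laplace}). The CLT (Theorem \ref{thm:CLT}) follows at once.

\section{Main results}
\subsection{Notation}
The dependence on $n$ is mostly suppressed. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_1$ for the $l_1$-norm and $\|\cdot\|_{\max}$ for the largest absolute value of an entry. Inequalities between vectors hold coordinatewise, $e_1,\dots,e_n$ is the standard basis, $\one:=(1,\dots,1)^t$, and $P_L$ is the orthogonal projection onto a subspace $L$.

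Among the laws on $\R^n_{\geq0}$ with mean in $K_n$, the one of largest entropy is a product $P_{n,w}$ of exponential laws with rates $w_1,\dots,w_n>0$ (see Lemma \ref{lem:entropy}). As in \cite{GV}, put
\[
\tilde A_{ij}:=\frac{A_{ij}}{w_j},\qquad
\hat A:=(\tilde A\tilde A^t)^{-\frac12}\tilde A,\qquad
\hat\lambda_j:=\frac{\lambda_j}{w_j},\qquad
S_n^*:=\sum_{j=1}^n\lambda_j\Big(X_j-\frac1{w_j}\Big).
\]
Thus $\hat A\hat A^t=I$, and $S_n^*$ is the weighted sum centered with respect to $P_{n,w}$. We also set
\[
Y:=(w_1X_1,\dots,w_nX_n)^t,\qquad L:=\ker\hat A=\ker\tilde A .
\]

\subsection{Statements of main results}
The first statement is the main theorem of \cite{GV}.

\begin{theorem}[{\cite[Theorem 2.1]{GV}}]\label{thm:CLT}
Let $\sigma:=\|P_L\hat\lambda\|$ and suppose that, as $n\to\infty$,
\begin{equation}\label{eq:assumptions}
\|\hat A\|_{\max}\to0,\qquad\|\hat\lambda\|_{\max}\to0,\qquad
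\limsup\|\hat\lambda\|<\infty,\qquad\liminf\sigma>0 .
\end{equation}
Then both $\sigma^{-1}S_n$ and $\sigma^{-1}S_n^*$ converge in distribution to the standard normal law. Moreover, $\sigma^2=\|\hat\lambda\|^2-\|\hat A\hat\lambda\|^2$.
\end{theorem}

We deduce it from the following estimate, which holds for all $n>m$ and does not require \eqref{eq:assumptions}.

\begin{theorem}\label{thm:Laplace}
Let $u\in L$ with $\|u\|=1$. Put $\delta:=\|u\|_{\max}$ and $\psi(t):=\log\E e^{t\la u,Y\ra}$. Then
\begin{equation}\label{eq:Laplace}
|\psi'(t)-t|\leq\frac{\delta\,(t^2+3m)}{1-\delta|t|}\qquad\text{for }|t|<\frac1\delta .
\end{equation}
\end{theorem}

\begin{rem}
By \eqref{eq:Laplace}, $\la u,Y\ra$ is asymptotically standard normal whenever $m\delta\to0$, even if $m$ grows with $n$. The term $m\delta$ has the right order. Indeed, let $n\geq2m$ be even and take the $m$ constraints $x_1=\dots=x_m$, $\sum_jx_j=n$, for which $w=\one$. Let $u_j=n^{-1/2}$ for $j\leq n/2$ and $u_j=-n^{-1/2}$ otherwise. The vector $(mY_1,Y_{m+1},\dots,Y_n)$ is uniform on a regular simplex, so each of its entries has mean $n/(n-m+1)$. Hence $\psi'(0)=-(m-1)\delta\,n/(n-m+1)$.
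\end{rem}

The method also recovers the other limit theorem of \cite{GV}, which is not needed for the CLT.

\begin{theorem}[{\cite[Theorem 2.3]{GV}}]\label{thm:marginal}
Suppose that $\|\hat A\|_{\max}\to0$. For fixed $k$ and distinct indices $j_1,\dots,j_k$, which may depend on $n$, the law of $(Y_{j_1},\dots,Y_{j_k})$ converges to that of $k$ independent exponential variables with rate $1$.
\end{theorem}

\subsection{Related results}
Limit theorems for a sum conditioned on other sums go back to Bartlett \cite{Bartlett}, Steck \cite{Steck} and Holst \cite{Holst}, and are classically proved with characteristic functions. The proof in \cite{GV} belongs to this line. It approximates $P_n$ by a Gaussian penalization and obtains a complex de Finetti representation and a Bartlett type formula, whose integrals converge by the Brascamp--Lieb inequality. The integrands are expanded in cumulants and dominated with the help of a lemma of L\'evy--Steinitz type, and Vitali's theorem is used to change the centering. None of these steps occurs below; in particular, we neither use nor reprove the de Finetti representation. Cromwell and Venker \cite{CV} have recently adapted the Fourier approach to one non-linear constraint.

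The description of $P_{n,w}$ in Lemma \ref{lem:entropy} is due to Barvinok and Hartigan \cite{BH}, who used it with a local CLT to approximate the volume of $K_n$; see also \cite[Section 6]{GV}. Barvinok and Rudelson \cite{BR} brought log-concavity into this setting and estimated the volume up to a factor $C^m$.

The ingredients of our argument are familiar from other contexts. Proving a CLT by computing means under tilted measures is a standard device, used for instance by Johansson \cite{Johansson} for random matrices. Barycenters of tilted uniform measures on convex bodies underlie the entropic barrier of Bubeck and Eldan \cite{BE}. Part (2) of Proposition \ref{prop:key} is a form of the comparison between laws with increasing failure rate and exponential laws \cite{BP}. Without tilt, and when the inequalities $y_j\geq0$ define distinct facets, $v_j\mu_j/(n-m)$ is the fraction of the volume taken by the cone from the barycenter over the $j$th facet. In that case parts (2) and (3) are known, and sharper bounds on cone volumes were proved by Freyer, Henk and Kipp \cite{FHK}. What appears to be new is that these relations, applied to all tilts, already imply the CLT.

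\medskip
Section \ref{sec:entropy} identifies $w$ and rescales the polytope. Section \ref{sec:barycenter} contains the convexity argument, and the three theorems are proved in Section \ref{sec:asymptotic}.

\section{Maximum entropy and rescaling of the polytope}\label{sec:entropy}

\begin{lemma}\label{lem:entropy}
There is a vector $w\perp\ker A$ with positive entries such that $(1/w_j)_{j\leq n}\in K_n$. The product $P_{n,w}$ of the exponential laws with rates $w_j$ is the unique maximizer of the entropy among the laws on $\R^n_{\geq0}$ with mean in $K_n$.
\end{lemma}

\begin{proof}
Let $z$ maximize $\prod_jx_j$ over $K_n$. Its coordinates are positive, so the gradient $w:=(1/z_j)_{j\leq n}$ of $\sum_j\log x_j$ at $z$ is orthogonal to $\ker A$. Hence $\la w,x\ra=\la w,z\ra=n$ on $K_n$. The density $p$ of $P_{n,w}$ has mean $z\in K_n$. For any density $f$ on $\R^n_{\geq0}$ with mean in $K_n$, Gibbs' inequality gives $-\int f\log f\leq-\int f\log p=n-\sum_j\log w_j$, with equality if and only if $f=p$ almost everywhere.
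\end{proof}

The first assertion of the lemma says that $L\perp\one$ and $\tilde A\one=b$. As a linear bijection maps uniform distributions to uniform distributions, we have
\begin{equation}\label{eq:normal}
Y\text{ is uniform on }\{y\in\one+L:y\geq0\},\qquad L\perp\one,\qquad\dim L=n-m .
\end{equation}

\section{The barycenter of a tilted uniform distribution}\label{sec:barycenter}

We use Pr\'ekopa's theorem \cite[Theorem 6]{Prekopa}: if $f:\R^n\times\R^d\to[0,\infty)$ is log-concave, then so is $x\mapsto\int_{\R^d}f(x,y)\,dy$.

Let $F$ be a translate of $L$ containing a point with positive coordinates; for the CLT only $F=\one+L$ is needed. Let $dy$ denote Lebesgue measure on $F$ and fix $c\in\R^n$. For $x\in\R^n$ define
\[
K(x):=\{y\in F:y\geq x\},\qquad G(x):=\frac1Z\int_{K(x)}e^{-\la c,y\ra}\,dy,
\]
with $Z$ chosen so that $G(0)=1$. Each $K(x)$ is compact, because $\sum_jy_j$ is constant on $F$. Let $Q$ be the probability measure on $K(0)$ with density $Z^{-1}e^{-\la c,y\ra}$, and let $\mu\in K(0)$ be its mean.

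\begin{prop}\label{prop:key}
There is a vector $v\in\R^n$ such that
\begin{equation}\label{eq:tangent}
G(x)\leq e^{-\la v,x\ra}\qquad\text{for all }x\in\R^n .
\end{equation}
It satisfies
\begin{enumerate}
\item $\la v,h\ra=\la c,h\ra$ for all $h\in L$,
\item $v_j\geq0$ and $v_j\mu_j\leq1$ for all $j$,
\item $\la v,\mu\ra=n-m$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\{(x,y)\in\R^n\times F:y\geq x\}$ is convex, so $\log G$ is concave by Pr\'ekopa's theorem. It is finite near $0$, since $F$ contains a point with positive coordinates. Thus $\log G$ has a supporting hyperplane at $0$, which is \eqref{eq:tangent}. We now make three choices of $x$.

(1) For $h\in L$ we have $K(h)=h+K(0)$, so $G(h)=e^{-\la c,h\ra}$. Apply \eqref{eq:tangent} to $h$ and $-h$.

(2) From $1\leq G(-e_j)\leq e^{v_j}$ we get $v_j\geq0$. For $s\geq0$ we have $Q(y_j\geq s)=G(se_j)\leq e^{-sv_j}$, and therefore $v_j\mu_j\leq\int_0^\infty v_je^{-sv_j}\,ds\leq1$.

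(3) For $s\in(-\infty,1)$, the dilation $y\mapsto s\mu+(1-s)y$ of $F$ maps $K(0)$ onto $K(s\mu)$. By this change of variables and Jensen's inequality,
\[
e^{-s\la v,\mu\ra}\geq G(s\mu)=(1-s)^{n-m}\int e^{s\la c,y-\mu\ra}\,dQ(y)\geq(1-s)^{n-m}.
\]
The two outer terms agree at the interior point $s=0$, hence so do their derivatives.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem \ref{thm:Laplace}]
Apply Proposition \ref{prop:key} with $F=\one+L$ and $c=-tu$, and put
\[
r:=(\mu-\one)+(v-\one).
\]
By the inequality of arithmetic and geometric means and part (2),
\[
r_j\geq2\sqrt{v_j\mu_j}-2\geq-2(1-v_j\mu_j).
\]
The numbers $1-v_j\mu_j$ are non-negative, and their sum is $m$ by part (3). So the negative parts of the $r_j$ add up to at most $2m$, that is,
\begin{equation}\label{eq:l1}
\|r\|_1\leq\la\one,r\ra+4m .
\end{equation}
By \eqref{eq:normal} we have $\la u,\mu\ra=\psi'(t)$, $\la u,\one\ra=0$ and $\la\one,\mu\ra=n$. Part (1) with $h=u$ gives $\la u,v\ra=-t$. With $h=\one-\mu$ it gives $\la\one,v\ra=\la v,\mu\ra+t\psi'(t)=n-m+t\psi'(t)$. Hence
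\[
\la u,r\ra=\psi'(t)-t,\qquad\la\one,r\ra=t\psi'(t)-m .
\]
Together with \eqref{eq:l1} this yields
\[
|\psi'(t)-t|\leq\delta\|r\|_1\leq\delta\big(t\psi'(t)+3m\big)\leq\delta(t^2+3m)+\delta|t|\,|\psi'(t)-t|,
\]
and \eqref{eq:Laplace} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT}]
Since $\hat A\hat A^t=I$, we have $P_L=I-\hat A^t\hat A$ and thus $\sigma^2=\|\hat\lambda\|^2-\|\hat A\hat\lambda\|^2$. For large $n$ we may take $u:=\sigma^{-1}P_L\hat\lambda$ in Theorem \ref{thm:Laplace}. As $Y-\one\in L$ and $u\perp\one$,
\[
\sigma^{-1}S_n^*=\sigma^{-1}\la\hat\lambda,Y-\one\ra=\la u,Y\ra,\qquad
\sigma^{-1}S_n=\la u,Y\ra-\psi'(0).
\]
The columns of $\hat A$ have norm at most $\sqrt m\,\|\hat A\|_{\max}$, and $\|\hat A\hat\lambda\|\leq\|\hat\lambda\|$. By the Cauchy--Schwarz inequality and \eqref{eq:assumptions},
\[
\delta=\sigma^{-1}\|\hat\lambda-\hat A^t\hat A\hat\lambda\|_{\max}
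\leq\sigma^{-1}\big(\|\hat\lambda\|_{\max}+\sqrt m\,\|\hat A\|_{\max}\|\hat\lambda\|\big)\to0 .
\]
Now \eqref{eq:Laplace} shows that $\psi'(t)\to t$ uniformly on bounded intervals. In particular $\psi'(0)\to0$ and, since $\psi(0)=0$, also $\psi(t)\to t^2/2$. The moment generating functions of $\sigma^{-1}S_n^*$ and $\sigma^{-1}S_n$ therefore both converge to $e^{t^2/2}$ for every $t\in\R$. By the continuity theorem for moment generating functions \cite{Curtiss}, this implies convergence in distribution to the standard normal law.
\end{proof}

This completes the proof of the CLT. It remains to treat the marginals.

\begin{proof}[Proof of Theorem \ref{thm:marginal}]
Fix $s_1,\dots,s_k\geq0$ and let $x:=\sum_is_ie_{j_i}$. It suffices to show that $P_n(Y\geq x)\to e^{-(s_1+\dots+s_k)}$. The projection $\Pi:=\hat A^t\hat A$ onto $L^\perp$ satisfies $\|\Pi h\|_{\max}\leq\rho\|h\|_1$ for all $h\in\R^n$, where $\rho:=m\|\hat A\|_{\max}^2\to0$. For large $n$, the point $\one-\Pi x$ of $F:=\one-x+L$ thus has positive coordinates.

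Apply Proposition \ref{prop:key} to this $F$ with $c=0$, and define $r$ as above. The bound \eqref{eq:l1} remains valid, as it used only parts (2) and (3). Since $\mu-\one+x\in L$ and $v,\one\in L^\perp$, we find, using part (3) for the second identity,
\[
v-\one=\Pi(r+x),\qquad\la\one,r\ra=\la v,x\ra-\|x\|_1-m .
\]
Consequently
\[
\|v-\one\|_{\max}\leq\rho\,(\|r\|_1+\|x\|_1)\leq\rho\,(\|v\|_{\max}\|x\|_1+3m),
\]
and as $\|x\|_1$ is fixed, $\|v-\one\|_{\max}\to0$. The same holds for the vector $v^0$ obtained with $0$ in place of $x$. By translation, the function $G$ belonging to $\one-x+L$ has $G(-x)=1/P_n(Y\geq x)$, while the one belonging to $\one+L$ has $G(x)=P_n(Y\geq x)$. So \eqref{eq:tangent} gives
\[
e^{-\la v,x\ra}\leq P_n(Y\geq x)\leq e^{-\la v^0,x\ra},
\]
and both bounds tend to $e^{-(s_1+\dots+s_k)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~E. Barlow and F.~Proschan, \emph{Mathematical Theory of Reliability}, Wiley, New York, 1965.

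\bibitem{Bartlett} M.~S. Bartlett, The characteristic function of a conditional statistic, \emph{J. London Math. Soc.} 13 (1938), 62--67.

\bibitem{BH} A.~Barvinok and J.~A. Hartigan, Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes, \emph{Adv. in Appl. Math.} 45 (2010), 252--289. arXiv:0903.5223.

\bibitem{BR} A.~Barvinok and M.~Rudelson, A quick estimate for the volume of a polyhedron, arXiv:2112.06322 (2021).

\bibitem{BE} S.~Bubeck and R.~Eldan, The entropic barrier: a simple and optimal universal self-concordant barrier, arXiv:1412.1587 (2014).

\bibitem{CV} J.~Cromwell and M.~Venker, A central limit theorem for random variables under a constraint, arXiv:2611.08446 (2026).

\bibitem{Curtiss} J.~H. Curtiss, A note on the theory of moment generating functions, \emph{Ann. Math. Statist.} 13 (1942), 430--433.

\bibitem{FHK} A.~Freyer, M.~Henk and C.~Kipp, Affine subspace concentration conditions for centered polytopes, arXiv:2207.08477 (2022).

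\bibitem{GV} F.~Gamboa and M.~Venker, Limit theorems under several linear constraints, arXiv:2503.13361 (2025).

\bibitem{Holst} L.~Holst, Two conditional limit theorems with applications, \emph{Ann. Statist.} 7 (1979), 551--557.

\bibitem{Johansson} K.~Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem{Prekopa} A.~Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Steck} G.~P. Steck, Limit theorems for conditional distributions, \emph{Univ. California Publ. Statist.} 2 (1957), 237--284.

\end{thebibliography}
\end{document}
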